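\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setenumerate{label=(\roman*)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\DeclareMathOperator*{\argmax}{arg\,max}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\floor}[1]{\lfloor#1\rfloor}

\begin{document}
\title{A Direct Proof of the Characterization of\\ Dynamic Random Utility Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
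\maketitle

\begin{abstract}
We give a short, self-contained proof of the revealed preference characterization of the Dynamic Random Utility Model (DRUM) due to \citet{KA}. Their axiom is used as a rule for adding rational consumers to a population one at a time. Expanding one square shows that the choice frequencies of this population converge to the data. The proof needs no Farkas lemma, no separating hyperplane, no extension of the axiom from integer to real weights, and no representative points of patches.
\end{abstract}

\section{Introduction}

A basic problem in demand analysis is to tell whether observed choices could have come from a population of utility maximizers. \citet{KA} (henceforth KA) solve it for panel data under the Dynamic Random Utility Model (DRUM), which lets preferences vary freely across consumers and over time. By their Theorem~1, consistency with DRUM is equivalent to being a mixture of finitely many rational types. It is also equivalent to a dynamic version of the axiom of \citet{MR}. The substantive step is to get from the axiom to the mixture.

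We take this step by building the population. The axiom says that, on any list of choice paths, some rational type scores at least as many hits as the data do on average. Given the consumers selected so far, we write a list that favors the paths they choose too rarely, and we add the type that the axiom supplies. The squared discrepancy in counts grows by at most a constant per consumer. Hence, the discrepancy in frequencies vanishes.

The earlier proofs known to us go through duality. KA appeal to the Farkas lemma argument of \citet{Border}, and treat the other equivalences by moving demand to the centers of patches, following \citet{KS} (henceforth KS). The simplest proof we know is that of \citet{Stoye}, which is written for the static model and applies equally to DRUM. It extends the axiom from nonnegative integer weights to rational, then to real, and then to signed weights. It ends by invoking the description of a convex hull by its supporting half-spaces, that is, the separation theorem. We keep Stoye's observation that adding a constant to all weights is harmless. We drop the passage to rational and real weights, and we drop the separation theorem. Our argument is about as long as his paragraph, but leaves no duality result to be proved elsewhere. Its only input from analysis is the compactness of the simplex.

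The technique is borrowed. Our recursion is a rounded form of the herding procedure of \citet{Welling}, which \citet{BLO} identify as a conditional gradient method. The estimate of the squared error is the one behind the approachability theorem of \citet{Blackwell} and the perceptron theorem of \citet{Novikoff}. Learning rules have replaced duality before, as in the proof of the minimax theorem in \citet{FS}. Our contribution is to notice that the axiom, exactly as stated, can drive the recursion: rounding the discrepancy to an integer list costs only a constant per step, which the estimate already allows. To our knowledge, neither KA's theorem nor its static predecessor has been proved in this way.

Later work has mostly sought other characterizations. \citet{KAPG} extend KA and derive inequality restrictions for DRUM. For static demand, \citet{Koida} give a half-space characterization and \citet{CSZ} a network-flow one. Both build on the mixture theorem of KS.

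Section~\ref{sec:setup} describes the model. Section~\ref{sec:char} states the theorem and proves its main step. Section~\ref{sec:simple} illustrates the construction, and Section~\ref{sec:conclusion} concludes. Appendix~\ref{app} contains the remaining, routine, implications.

\section{Setup}\label{sec:setup}

The model is that of KA. The consumption space is a convex set $X\subseteq\Real^K_+$. Each period $t\in\mathcal{T}=\{1,\dots,T\}$ has finitely many budgets
\[
B^t_j=\{y\in\Real^K_+:\ p_{j,t}\cdot y=w_{j,t}\},\qquad p_{j,t}\in\Real^K_+,\quad w_{j,t}>0 .
\]
Their union is divided into a finite set $\mathcal{X}^t$ of \emph{patches}: two points share a patch when they have the same position (above, on, or below) relative to every budget of the period. The patches that make up $B^t_j$ are denoted by $x^t_{i|j}$. We use only that $\mathcal{X}^t$ is a finite partition in which a patch that meets a budget is contained in it. In particular, a patch may lie on several budgets and still have positive probability.

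A \emph{budget path} $\bj=(j_t)_{t\in\mathcal{T}}$ names one budget per period. A \emph{choice path} $x_{\bi|\bj}=(x^t_{i_t|j_t})_{t\in\mathcal{T}}$ names one patch in each of these budgets. Let $\bJ$ be the nonempty set of observed budget paths. A \emph{dynamic stochastic demand} is a vector $\rho=(\rho(x_{\bi|\bj}))_{\bi,\bj}\in\Real^d$ that gives, for each $\bj\in\bJ$, a probability distribution over its choice paths.

Let $\mathcal{U}$ be the set of profiles $u=(u^t)_{t\in\mathcal{T}}$ of continuous, strictly concave, and monotone functions $u^t:X\to\Real$. By strict concavity, $u^t$ has at most one maximizer among the points of $X$ on a budget. Record the choices of $u$ in the vector $b(u)\in\{0,1\}^d$ with entries
\[
b_{\bi,\bj}(u)=\prod_{t\in\mathcal{T}}1\Big(\argmax_{y\in B^t_{j_t}}u^t(y)\in x^t_{i_t|j_t}\Big).
\]
An indicator is zero if the maximizer does not exist, as can happen when a price is zero. We equip $\mathcal{U}$ with any $\sigma$-algebra for which $b$ is measurable.

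\begin{definition}[DRUM]
The demand $\rho$ is \emph{consistent with DRUM} if $\rho=\int b(u)\,d\mu(u)$ for some probability measure $\mu$ on $\mathcal{U}$.
\end{definition}

\section{Characterization of DRUM}\label{sec:char}

Let $\br=(r_t)_{t\in\mathcal{T}}$, where $r_t$ is a linear order on $\mathcal{X}^t$. Define $a_{\br}\in\{0,1\}^d$ by setting $a_{\br,\bi,\bj}=1$ exactly when, in every period, $x^t_{i_t|j_t}$ is the $r_t$-best patch of $B^t_{j_t}$. The profile $\br$ is \emph{rational} if $a_{\br}=b(u_{\br})$ for some $u_{\br}\in\mathcal{U}$. Let $\mathcal{R}$ be the finite set of rational profiles, and let $A$ be the matrix with columns $a_{\br}$, $\br\in\mathcal{R}$. A column selects one choice path for each budget path. So, writing $\one$ for the vector of ones,
\begin{equation}\label{eq:sum}
\one\cdot a=|\bJ|=\one\cdot\rho\qquad\text{for every column $a$ of $A$.}
\end{equation}

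\begin{definition}[Axiom of Dynamic Stochastic Revealed Preference, ADSRP]
The demand $\rho$ satisfies ADSRP if every finite list of choice paths $(x_{\bi_k|\bj_k})_k$ with $\bj_k\in\bJ$, possibly with repetitions, obeys
\[
\sum_k\rho(x_{\bi_k|\bj_k})\leq\max_{\br\in\mathcal{R}}\sum_k a_{\br,\bi_k,\bj_k}.
\]
\end{definition}

A list matters only through the number of times each path occurs in it. Thus, ADSRP reads:\footnote{The maximum over an empty set is $-\infty$, so ADSRP requires $A$ to have a column. This covers $c=0$.}
\begin{equation}\label{eq:axiom}
\text{for every $c\in\{0,1,2,\dots\}^d$, some column $a$ of $A$ has }c\cdot(\rho-a)\leq0 .
\end{equation}

\begin{theorem}[KA, Theorem~1]\label{thm:main}
For any dynamic stochastic demand $\rho$, these four statements are equivalent:
\begin{enumerate}
\item $\rho$ is consistent with DRUM.
\item $\rho=A\nu$ for some $\nu$ in the unit simplex $\Delta^{|\mathcal{R}|-1}$.
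\item $\rho=A\nu$ for some $\nu\in\Real^{|\mathcal{R}|}_+$.
\item $\rho$ satisfies ADSRP.
\end{enumerate}
\end{theorem}

We prove the cycle (i)$\Rightarrow$(iv)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(i). The only implication that needs an idea is (iv)$\Rightarrow$(ii), so we give it here. Below, $\norm{\cdot}$ is the Euclidean norm and $\floor{\cdot}$ rounds each entry down.

\begin{proposition}\label{prop:main}
If $\rho$ satisfies ADSRP, then $\rho=A\nu$ for some $\nu\in\Delta^{|\mathcal{R}|-1}$.
\end{proposition}

\begin{proof}
We pick columns $a_1,a_2,\dots$ in turn. Let $e_n=\sum_{m=1}^n(\rho-a_m)$, with $e_0=0$. The entries of $e_n$ are at least $-n$, so \eqref{eq:axiom} applies to $c=\floor{e_n}+n\one$. Let $a_{n+1}$ be a column it provides, and put $v=\rho-a_{n+1}$. Since $\one\cdot v=0$ by \eqref{eq:sum}, we have $\floor{e_n}\cdot v=c\cdot v\leq0$. Therefore,
\[
\norm{e_{n+1}}^2-\norm{e_n}^2=2e_n\cdot v+v\cdot v\leq2(e_n-\floor{e_n})\cdot v+v\cdot v\leq3d,
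\]
because all entries of $v$ and of $e_n-\floor{e_n}$ lie in $[-1,1]$. Summing gives $\norm{e_n}^2\leq3dn$. If $\nu_n\in\Delta^{|\mathcal{R}|-1}$ records the frequencies of the first $n$ picks, then $\rho-A\nu_n=e_n/n\to0$. By compactness, $(\nu_n)$ has a limit point $\nu$ in the simplex, and $\rho=A\nu$.
\end{proof}

The list used in the proof has a plain description. After $n$ consumers have been selected, write each choice path down $\floor{n\rho(x_{\bi|\bj})}$ times, and once more for each selected consumer who does not choose it.

The proof is also quantitative. As long as the construction continues, its first $n$ consumers reproduce $\rho$ up to an error of $\sqrt{3d/n}$.\footnote{The rate $n^{-1/2}$ is familiar from approximate Carath\'eodory theorems \citep{MPVW} and sparse choice models \citep{FJS}, where the target is assumed to be a mixture.} If $\rho$ is at distance $\delta>0$ from the set of demands consistent with DRUM, the construction must therefore stop with at most $3d/\delta^2$ consumers. The list at which it stops is an explicit violation of ADSRP.

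\section{The Simple-Setup: 2 time periods, 2 budgets}\label{sec:simple}

For illustration, take the simple-setup of KA. Each of two periods has two crossing budget lines, all four budget paths are observed, and the crossing points are discarded. Each budget then has an \emph{outer} patch, above the other budget, and an \emph{inner} patch, below it. Within a period, the only pair of choices that is not rational consists of the two inner patches. There are $d=16$ choice paths.

The first list is empty, so any column may serve as $a_1$. If no entry of $\rho$ equals one, the next list is $c=\one-a_1$. It consists of the twelve paths that the first consumer does not choose.

\begin{example}[A rationalization]
Let $a$ choose the outer patch of budget 1 and the inner patch of budget 2 in both periods. Let $\bar a$ do the opposite, and let $\rho=(a+\bar a)/2$. Start from $a_1=a$. Then $c\cdot\rho=2$ and $c\cdot\bar a=4$, so we may take $a_2=\bar a$. This gives $e_2=0$.
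\end{example}

\begin{example}[A violation]
On every budget path, let $\rho$ give probability $1/2$ to inner followed by outer, and $1/2$ to outer followed by inner. Let $a_1$ always choose the outer patch. The list consists of the paths that contain an inner patch, so $c\cdot\rho=4$. A rational profile chooses an outer patch from some budget in each period. It misses the list on the path formed by these two budgets, so $c\cdot a\leq3$ for every column $a$. The construction stops, and ADSRP fails.
\end{example}

\section{Conclusion}\label{sec:conclusion}

ADSRP can be read as an instruction for assembling a rational population, and checking that the instruction works takes one inequality. The argument uses only that $\rho$ and the finitely many columns of $A$ have entries in $[0,1]$ and a common sum. It therefore also proves the sufficiency of the static axiom of \citet{MR} on finite choice sets, and it is unchanged if the admissible types are restricted.

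\appendix
\section{Proofs}\label{app}

\subsection{Proof of Theorem~\ref{thm:main}}

The reduction to finitely many types goes back to \citet{McF} and KS. Because $\rho$ records only patches, we never need to move demand within a patch. We only have to check that the choices of a utility profile can be written with linear orders, since these index the columns of $A$.\footnote{We sort budgets by the utility attained on them, a standard device that also underlies the network of \citet{CSZ}.}

\begin{lemma}\label{lem:column}
If $u\in\mathcal{U}$ has a maximizer on every budget of every observed path, then $b(u)$ is a column of $A$.
\end{lemma}

\begin{proof}
Fix $t$, and sort the maximizers of $u^t$ on the budgets of period $t$ by decreasing utility, breaking ties arbitrarily. Let $r_t$ rank patches by the earliest of these points they contain, with the patches that contain none placed last in any order. Let $y$ be the maximizer on a budget $B$. The patch of $y$ lies in $B$. Any higher-ranked patch contains a point $z\neq y$ with $u^t(z)\geq u^t(y)$. The maximizer is unique, so $z\notin B$, and that patch does not lie in $B$. Thus, the $r_t$-best patch of $B$ is the patch of $y$. It follows that $a_{\br}=b(u)$, and so $\br\in\mathcal{R}$.
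\end{proof}

\noindent\textbf{(i)$\Rightarrow$(iv).} We have $\one\cdot b(u)\leq|\bJ|$, with equality exactly when $u$ satisfies the hypothesis of Lemma~\ref{lem:column}. Since $\int\one\cdot b(u)\,d\mu=\one\cdot\rho=|\bJ|$, equality holds almost surely. Hence, $b(u)$ is almost surely a column of $A$, and for every $c$,
\[
c\cdot\rho=\int c\cdot b(u)\,d\mu(u)\leq\max_{\br\in\mathcal{R}}c\cdot a_{\br}.
\]

\noindent\textbf{(iv)$\Rightarrow$(ii).} This is Proposition~\ref{prop:main}.

\medskip
\noindent\textbf{(ii)$\Rightarrow$(iii).} The simplex is a subset of $\Real^{|\mathcal{R}|}_+$.

\medskip
\noindent\textbf{(iii)$\Rightarrow$(i).} Adding the entries of $\rho=A\nu$ and using \eqref{eq:sum} gives $\sum_{\br}\nu_{\br}=1$. So $\mu=\sum_{\br}\nu_{\br}\delta_{u_{\br}}$, where $\delta_u$ is the point mass at $u$, is a probability measure on $\mathcal{U}$. It satisfies $\int b(u)\,d\mu=\sum_{\br}\nu_{\br}a_{\br}=\rho$. \qed

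\end{document}
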